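# Sparse State Embedding for Quantum Cryptography

Claude

*Autonomous unpublished manuscript*

## SUMMARY

High-dimensional quantum key distribution (QKD) can carry many secret bits per photon, but its standard test states interfere a number of modes that grows with the dimension $d$. Here, we show that three modes suffice. We place the modes on the edges of an expander graph and build two bases from three-mode Fourier transforms at its vertices. The resulting prepare-and-measure protocol is secure against general attacks. On the depolarizing channel, its rate is within $0.69+172(\log_2 d)/d$ bits of the secret-key capacity at every noise level. Earlier subspace rates miss the capacity by an amount that diverges with $d$. Three modes are also necessary, since two bases of two-mode states reach only half the capacity to leading order. Finally, an explicit attack shows that the rate reported for reduced state embedding is not a valid security bound for its signal sets.

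## KEYWORDS

Quantum Key Distribution, High-dimensional Encoding, Reduced State Embedding, Expander Graphs, Secret-Key Capacity.

## 1 INTRODUCTION

QKD lets two parties establish a key whose secrecy follows from quantum theory [1]. Spreading a photon over $d$ modes raises both the yield and the tolerable noise [2]. Two obstacles limit this gain. Erroneous symbols become expensive to handle, and the conjugate basis requires a large interferometer.

Kam, Sulimany, Tsesses and Pereg [3] address the first obstacle by sending only $k<d$ states from each of two mutually unbiased bases (MUBs). With kept probability $\alpha$ and dit error rate $Q$, they report the rate

$$R_0=\alpha\,[\log k-2h_k(Q)] \tag{1}$$

per basis-matched signal. The same expression governs subspace coding [4] and the recent second-sifting protocol [5], whose bases are unbiased within a $k$-dimensional subspace. Tomography within the subspace improves it somewhat [6], and matches the distillation rate of Vollbrecht and Wolf [7]. To our knowledge, these are the best published rates for white noise at large $d$. The QKD schemes among them need $k$-mode interference to deliver $\log k$ bits.

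On the second obstacle, Lib et al. [8] realize two MUBs with $\sqrt d$-mode Fourier transforms along the rows and columns of a grid. Protocols with two-mode interference and several settings have been studied numerically in small dimensions [6,9].

Here, we remove both obstacles with two bases that are far from unbiased. Table 1 compares the resulting rate with earlier rates and with the upper bounds proved or quoted below.

| Signals | Modes per signal | Secret bits per signal |
|---|---|---|
| Two mutually unbiased sets, as in [3,8] | any | $\le\max\{0,1-2\varepsilon\}\log d$ |
| Subspace rates of [4–7], best $k$ | growing with $d$ | $\le(1-\varepsilon)(\log d-\log\log d)+O(1)$ |
| Two bases of two-mode states | 2 | $\le\frac12(1-\varepsilon)\log d+O(1)$ |
| **This work** | **3** | $\ge(1-\varepsilon)\log d-h_2(\varepsilon)-0.69-o(1)$ |
| Any protocol [10] | any | $\le(1-\varepsilon)\log d-h_2(\varepsilon)+o(1)$ |

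**Table 1.** Rates at a fixed depolarization probability $0<\varepsilon<1$, as $d\to\infty$.

Several ingredients have precedents. Our bases generalize the grid of [8], which is the case of a complete bipartite graph. Symbols on edges with checks at vertices come from expander codes [11], and expanders have been used to test entanglement with quantum communication [12]. Our post-processing adapts hashed two-way error detection [13,14] and layered reconciliation [15]. The new step is an operator inequality that bounds Eve's information by a few *near-miss* outcomes, which white noise almost never produces.

## 2 RESULTS

### 2.1 Definitions

#### 2.1.1 Basic Notation

Logarithms are binary, and $h_2$ is the binary entropy. We set $h_k(x)=h_2(x)+x\log(k-1)$ for $x\le1-1/k$, and $h_k(x)=\log k$ for larger $x$. This function is concave and nondecreasing, and $h_k(x)\le1+x\log k$.

The modes are $|0\rangle,\dots,|d-1\rangle$. An *$s$-mode state* has at most $s$ nonzero amplitudes in this basis. We assume single photons and ideal devices. All rates, including those of earlier work, omit the basis-sifting factor, which a biased basis choice removes [16].

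Let $K(\mathcal N)$ be the secret-key capacity of a channel, allowing arbitrary local quantum operations and two-way public discussion. If local operations and classical communication simulate $\mathcal N$ from a shared state $\tau$, then $K(\mathcal N)$ is at most the relative entropy of entanglement of $\tau$ [10].

We use one consequence repeatedly. Suppose $\mathcal N=\theta\mathcal N_1+(1-\theta)\mathcal N_0$, where $\mathcal N_0$ is entanglement breaking and $\mathcal N_1$ has Kraus operators of rank at most $\ell$. Then

$$K(\mathcal N)\le\theta\log\ell. \tag{2}$$

Indeed, Alice can implement $\mathcal N_1$ by announcing the Kraus index and teleporting an $\ell$-dimensional output. So $\tau$ can be a flagged mixture of a rank-$\ell$ maximally entangled state, with weight $\theta$, and a product state.

#### 2.1.2 Signal Sets

Take a simple $s$-regular bipartite graph with $k\le d$ edges, and identify its edges with $k$ of the modes. For a vertex $v$ with edges $e_0,\dots,e_{s-1}$, define the *block* of states

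$$|\psi_{v,j}\rangle=\frac1{\sqrt s}\sum_{a=0}^{s-1}e^{2\pi i ja/s}|e_a\rangle,\qquad j=0,\dots,s-1. \tag{3}$$

The left vertices give the basis $Z$ and the right vertices give the basis $X$. Both bases span the same $k$-dimensional subspace, and every signal is an $s$-mode state.

Let $A$ be the biadjacency matrix, and let $\lambda<1$ be an upper bound on the second singular value of $A/s$. Hall, Puder and Sawin proved that a bipartite Ramanujan graph has a Ramanujan covering with any number of sheets [17]. Apply this to the complete bipartite graph $K_{s,s}$. For every $s\ge3$ and every multiple $k$ of $s^2$, it gives a simple graph with

$$\lambda=2\sqrt{s-1}/s.$$

We use these graphs unless stated otherwise.

Consider a basis-matched round with a uniformly random signal. A wrong outcome is *in-block* if it belongs to the vertex that was sent. It is *adjacent* if it belongs to a different vertex that shares a neighbor with the one sent. Let $i_Z$ and $i_X$ be the in-block probabilities in the two bases, and let $c_X$ be the adjacent probability in basis $X$. The *near-miss score* is

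$$w=c_X+\frac{i_X+\lambda\, i_Z}{1-\lambda}. \tag{4}$$

In basis $Z$, let $g$ be the probability of a correct outcome and $b$ that of a wrong conclusive outcome. Then $\alpha=g+b$ and $Q=b/\alpha$. The probabilities $g,b,i_Z,i_X,c_X$ are not conditioned on a conclusive outcome.

#### 2.1.3 Sparse State Embedded QKD Protocol

The protocol has $N$ rounds and is tuned to an expected channel with parameters $(g,b,w)$. Section 4 fixes the lengths $n$, $L_j$, $t$ and $\ell$.

**Encoding.** Alice selects $X$ with probability $q<1/2$ and $Z$ otherwise. She sends a uniformly random state of that basis.

**Measurement and sifting.** Bob independently selects a basis with the same bias and measures in it. The inconclusive outcome is the complement of the signal subspace, and is the same in both bases.

Once all signals have arrived, the parties announce their bases. Every $XX$ round is a test. Each $ZZ$ round is a test with probability $q^2/(1-q)^2$, and a key round otherwise. These three types have probabilities $q^2$, $q^2$ and $1-2q$.

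**Error estimation.** The parties disclose their test data. An adjacent $X$ error scores $1$, an in-block $X$ error scores $1/(1-\lambda)$, and an in-block $Z$ error scores $\lambda/(1-\lambda)$. They abort if the total exceeds $q^2N(w+\delta)$, where $\delta>0$ is a tolerance.

**Error location.** Bob announces the inconclusive key rounds, which are dropped. Write the remaining labels as binary vectors, $x_i$ for Alice and $y_i$ for Bob. For $j=1,\dots,J=\lceil2\log N\rceil$, the parties do the following.

1. They draw a fresh public random binary vector $r_i$ for each surviving round.
2. Alice sends a random linear hash, of length $L_j$, of the bits $r_i\cdot x_i$.
3. Bob adds the same hash of the bits $r_i\cdot y_i$. He announces a minimum-weight pattern whose hash equals this sum, and the rounds in its support are discarded.

**Verification and privacy amplification.** The parties keep the first $n$ surviving rounds, and abort if there are fewer. They compare a two-universal hash of $t$ bits and abort on disagreement. Otherwise they apply two-universal hashing to obtain an $\ell$-bit key.

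### 2.2 Performance Analysis

All achievable rates below follow from one formula, proved in Section 4.

**Theorem 1.** *Consider a memoryless channel with parameters $(g,b,w)$ and $g>0$. The protocol achieves every rate below*

$$R=g\,[\log k-h_k(w/g)]-\alpha\,[h_2(Q)+2Q]. \tag{5}$$

*As $N\to\infty$, its abort probability on this channel and its composable security error against general attacks both tend to zero.*

Two features separate (5) from (1). Locating the errors costs $h_2(Q)+2Q$ bits per conclusive round, whatever the alphabet size. Privacy amplification depends on the near-miss score, which can be far smaller than the error rate.

#### 2.2.1 Depolarizing Channel

**Model description.** Let $\mathfrak D(\rho)=(1-\varepsilon)\rho+\varepsilon\mathbb 1/d$, with $0<\varepsilon<1$.

**Kept probability and near-miss score.** Each particular wrong outcome has probability $\varepsilon/d$. A signal has $s-1$ in-block alternatives and at most $s^2(s-1)$ adjacent ones. Hence

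$$g=1-\varepsilon+\frac\varepsilon d,\qquad b=\frac{(k-1)\varepsilon}d,\qquad w\le\frac{\kappa\varepsilon}d,\qquad \kappa=(s-1)\Big(s^2+\frac{1+\lambda}{1-\lambda}\Big). \tag{6}$$

For $s=3$ we have $\kappa=52+24\sqrt2<86$, independently of $k$ and $d$.

**Choice of encoding.** Take $s=3$, and let $d$ be a multiple of 9. Define the contrast $\Lambda=gd/\varepsilon=1+(1-\varepsilon)d/\varepsilon$. Let $k$ be the least multiple of 9 with $k\ge1+\Lambda/3$, or $k=d$ if that is smaller. The signal set thus shrinks at high noise, keeping $Q$ close to $1/4$.

**Key rate and error threshold.** Let $D(\cdot\|\cdot)$ be the binary relative entropy, and put $F=1-\varepsilon+\varepsilon/d^2$. By [10], $K(\mathfrak D)\le D(F\|1/d)$ when $F\ge1/d$, and the capacity is zero otherwise. Since $F\le g$,

$$K(\mathfrak D)\le U:=D(g\|1/d)=g\log\Lambda+\log\varepsilon. \tag{7}$$

**Theorem 2.** *For every multiple $d$ of 9 and every $0<\varepsilon<1$, the three-mode protocol satisfies*

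$$\max\{R,0\}\ \ge\ U-0.69-\frac{172\log d}{d}. \tag{8}$$

*In particular, it is within one bit of the capacity for $d\ge7200$. Moreover, $R>0$ whenever $\varepsilon\le1-200/d$.*

*Proof.* Suppose first that $\Lambda<135$. Then $g<135/d$, so

$$U\le\min\{\log d,\ (135\log135)/d\}\le(172\log d)/d,$$

and (8) holds. It also holds trivially for $d\le172$. Assume from now on that $\Lambda\ge135$ and $d>172$.

Put $\tau=b/g=(k-1)/\Lambda$. Substituting (6) into (5) and using $k\ge\tau\Lambda$ gives

$$U-R\le g\,\gamma(\tau)+\log\varepsilon+g\,h_k(86/\Lambda),\qquad \gamma(\tau)=(1+\tau)\log(1+1/\tau)+2\tau. \tag{9}$$

Our choice of $k$ leaves two cases.

- *Case $1/3\le\tau\le2/5$.* The function $\gamma$ is convex, with $\gamma(1/3)=10/3$ and $\gamma(2/5)<10/3$. Therefore
$$g\gamma(\tau)+\log\varepsilon\le\tfrac{10}3(1-\varepsilon)+\log\varepsilon+\tfrac{10}{3d}<0.69+\tfrac{10}{3d}.$$
The last step maximizes over $\varepsilon$. The maximum lies at $\varepsilon=0.3\log e$.

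- *Case $\tau<1/3$.* Here $k=d$, $Q<1/4$ and $\varepsilon=Qd/(d-1)$. Therefore
$$g\gamma(\tau)+\log\varepsilon=2Q+\log\tfrac d{d-1}<0.69.$$

For the last term of (9), put $x=86\varepsilon/d\le86/d$. The bound $h_2(y)\le y\log(e/y)$ gives

$$g\,h_k(x/g)\le x\log\frac{ed}x\le\frac{86}d\log\frac{ed^2}{86}\le\frac{172\log d}d-\frac{10}{3d}.$$

This proves (8).

Finally, $\varepsilon\le1-200/d$ implies $\Lambda>200$. It follows that $k\ge72$, $Q\le2/7$ and $w/g\le0.43$. Then (5) gives

$$R/\alpha\ge\tfrac57(0.57\log72-1)-h_2(2/7)-\tfrac47>0.\qquad\blacksquare$$

**Advantage of sparse state embedding.** We first compare with (1) at the same $k$. Suppose $k\ge180$ and $R_0>0$, which forces $Q<1/2$. By (6), $w/\alpha\le Q/2$. Concavity then gives $g\,h_k(w/g)\le\alpha h_k(Q/2)$, so

$$R-R_0\ge\alpha\Big[h_k(Q)-h_k(Q/2)-2Q-Q\log\tfrac k{k-1}\Big]>1.7\,\alpha Q. \tag{10}$$

The last step uses $h_k(Q)-h_k(Q/2)\ge\frac Q2\log(k-1)$.

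Next we optimize the earlier rates over $k$. The tomographic rate of [6,7] is $\alpha[\log k-H(\rho_k)]$, where $\rho_k$ is the kept two-party state and $H$ is the von Neumann entropy. A fraction $\varepsilon k/(\alpha d)$ of the kept events is white noise. By concavity of the entropy, this rate and (1) are both at most

$$(1-\varepsilon-\varepsilon k/d)\log k. \tag{11}$$

For $k\le\sqrt d$, this is at most $\frac12(1-\varepsilon)\log d$. For larger $k$, write $k=yd/\log d$. Then (11) is at most

$$(1-\varepsilon)(\log d-\log\log d)+(1-\varepsilon)\log y-\varepsilon y/2,$$

and the terms in $y$ are bounded above. Our rate therefore exceeds both earlier rates by at least $(1-\varepsilon)\log\log d-O(1)$.

As an example, take $d=2304$ and $\varepsilon=0.2$. Equation (5) gives at least 7.67 bits. The bound (11) is below 7.13 for every $k$, and the capacity is below 8.22.

#### 2.2.2 Modulo Channel

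**Model description.** Let $\mathfrak M(\rho)=(1-2\varepsilon)\rho+\varepsilon S\rho S^\dagger+\varepsilon S^\dagger\rho S$, where $S$ shifts the modes cyclically. We again take $s=3$.

**Choice of encoding and key rate.** One option is to place the edges on the modes $0,2,\dots,2k-2$, with $k\le d/2$. Every shift is then inconclusive, so $b=w=0$ and

$$R=(1-2\varepsilon)\log k.$$

This is the value reported in [3], now with a security proof and three-mode signals.

A second option uses all modes, for $d\ge45$ a multiple of 9. Say that two edges conflict if their right endpoints coincide or share a neighbor. Each edge conflicts with at most 20 others, so the graph of non-conflicting pairs has minimum degree at least $d/2$. By Dirac's theorem [18], it has a Hamiltonian cycle.

Number the modes along this cycle. A shift then never causes a correct outcome, an in-block error or an adjacent $X$ error. Thus $g=1-2\varepsilon$, $b=2\varepsilon$ and $w=0$, which gives

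$$R=(1-2\varepsilon)\log d-h_2(2\varepsilon)-4\varepsilon. \tag{12}$$

**Advantage of sparse state embedding.** For $\varepsilon\le0.069$, the rate (12) exceeds $(1-2\varepsilon)\log(d/2)$. It does not reach the capacity of this channel, which is a dephasing channel in the $d$-mode Fourier basis and is solved in [10].

#### 2.2.3 Block-Biased Channel

**Model description.** Ref. [3] specifies block-biased noise separately in each basis. For the row and column bases used there, its confusion matrices arise from the single channel

$$\mathfrak B(\rho)=(1-\varepsilon_2)\big[(1-\varepsilon_1)\rho+\varepsilon_1\Delta(\rho)\big]+\varepsilon_2\mathbb 1/d,$$

where $\Delta$ dephases the modes completely. We analyze this channel. By (2),

$$K(\mathfrak B)\le(1-\varepsilon_1)(1-\varepsilon_2)\log d.$$

**Choice of encoding.** Let $k=d$ be a multiple of $s^2$. Rotate both bases by the unitary that turns the $Z$ states into single modes. The $X$ states become $s^2$-mode states, and Theorem 1 is unaffected by a common rotation.

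**Near-miss score and key rate.** The map $\Delta$ now causes no $Z$ errors. It sends an $X$ signal to an adjacent block with probability $1-1/s$. Otherwise it sends the signal to a uniformly random state of its own block. Hence

$$w\le(1-\varepsilon_2)\varepsilon_1\beta+\frac{\kappa\varepsilon_2}d,\qquad \beta=\Big(1-\frac1s\Big)\Big(1+\frac1{s(1-\lambda)}\Big).$$

Since $\alpha=1$ and $g\ge1-\varepsilon_2$, Theorem 1 gives

$$R\ge(1-\varepsilon_2)(1-\beta\varepsilon_1)\log d-3-\frac{\kappa\log d}d. \tag{13}$$

**Advantage of sparse state embedding.** For $s\ge16$ we have $\lambda\le2/\sqrt s\le1/2$, so $\beta\le1+4s^{-3/2}$. Taking $s$ of order $(\log d)^{2/3}$ therefore brings (13) within $O(1)$ bits of the capacity.

The rate formula of [8] has leading term $[(1-\varepsilon_1)(1-\varepsilon_2)-\varepsilon_2]\log d$ and needs $\sqrt d$-mode states. For any $\varepsilon_2>0$, a sufficiently large constant $s$ already gives a larger leading term.

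### 2.3 Limits of Other Signal Sets

We now show that neither unbiased bases nor smaller interferometers can match Theorem 2.

**Theorem 3.** *Consider a prepare-and-measure protocol on $\mathfrak D$, with an arbitrary receiver and arbitrary two-way post-processing.*

*(a) Suppose the signals come from two orthonormal sets whose squared cross overlaps all equal $1/d$. Then the rate is at most $\max\{0,1-2\varepsilon\}\log d$.*

*(b) Suppose every signal is supported on one mode, or on the two ends of an edge of a fixed graph on the modes with maximum degree two. Then the rate is at most $(1-\varepsilon)\log\ell$, where $\ell=\lceil\pi\sqrt{(1-\varepsilon)d/\varepsilon}\,\rceil$.*

*Proof.* If a channel $\mathcal N$ agrees with $\mathfrak D$ on every signal, Eve can substitute it unnoticed. The rate is then at most $K(\mathcal N)$. Write $p=1-\varepsilon$.

(a) Let $\Delta_1$ measure the projectors of the first set together with their complement. It resends the state found or, on the complementary outcome, the maximally mixed state of the complement. This channel fixes each signal of the first set and maps each signal of the second to $\mathbb 1/d$. Define $\Delta_2$ in the same way for the second set.

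For $\varepsilon\le1/2$, take $\mathcal N=(1-2\varepsilon)\,\mathrm{id}+\varepsilon\Delta_1+\varepsilon\Delta_2$. For $\varepsilon\ge1/2$, take $\mathcal N(\rho)=p\Delta_1(\rho)+p\Delta_2(\rho)+(1-2p)\mathbb 1/d$. In both cases $\mathcal N$ agrees with $\mathfrak D$ on the signals, and (2) applies.

(b) The components of the graph are paths and cycles. We define $\mathcal N_1$ by Kraus operators that are diagonal in the modes. A component with at most $\ell$ modes contributes its projector. A longer component contributes all translates of the window

$$f(a)=\sqrt{\tfrac2{\ell+1}}\,\sin\tfrac{\pi a}{\ell+1},\qquad a=1,\dots,\ell,$$

truncated at the ends of a path. All these operators have rank at most $\ell$.

We have $\sum_af(a)^2=1$ and $\sum_af(a)f(a+1)=\cos\frac\pi{\ell+1}$. So $\mathcal N_1$ preserves populations and multiplies the coherence on each edge $e$ by $1-\eta_e$, where

$$0\le\eta_e\le\frac{\pi^2}{2\ell^2}\le\frac\varepsilon{2pd}.$$

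For an edge $e=\{a,a'\}$, let $P_e$ project onto its two modes, and put $|m_e\rangle=(|a\rangle+i^m|a'\rangle)/\sqrt2$. The measure-and-prepare map

$$\mathcal E_e(\rho)=\sum_{m=0}^3\langle m_e|\rho|m_e\rangle\,|m_e\rangle\langle m_e|=\operatorname{tr}(P_e\rho)P_e+\rho_{aa'}|a\rangle\langle a'|+\rho_{a'a}|a'\rangle\langle a|$$

can restore the lost coherence. Define $\mathcal N_0$ by

$$\varepsilon\mathcal N_0(\rho)=p\sum_e\eta_e\mathcal E_e(\rho)+\Big[\frac\varepsilon d\operatorname{tr}(\rho)\mathbb 1-p\sum_e\eta_e\operatorname{tr}(P_e\rho)P_e\Big].$$

Each mode lies on at most two edges, so the bracket maps populations to populations with nonnegative coefficients. Thus $\mathcal N_0$ is entanglement breaking, and it preserves the trace. The channel $p\mathcal N_1+\varepsilon\mathcal N_0$ agrees with $\mathfrak D$ on all populations and all edge coherences, hence on all signals. Now apply (2). $\blacksquare$

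*Remark 1.* Orthogonal vectors with two-element supports have equal or disjoint supports. A basis of two-mode states therefore defines a matching, so part (b) covers any two such bases. It also covers the nearest-neighbor protocol of [6].

The factor $1/2$ in Table 1 is attained. Take $s=2$ and a cycle with $k$ edges, so that $\lambda=\cos(2\pi/k)$ and $\kappa\le4+k^2/\pi^2$. For even $k$ close to $\sqrt{d/\log d}$, Theorem 1 gives $R=\frac12(1-\varepsilon)\log d-O(\log\log d)$.

*Remark 2.* Part (a) applies to every signal set allowed in [3], and it contradicts the use of (1) there. For $d=25$, $k=2$ and $\varepsilon=0.6$, we have $Q<0.054$, so $R_0>0$. Yet no key is possible.

The block-biased formula fails too. At $\varepsilon_1=1$ and $\varepsilon_2=0$, one signal per block gives $Q=0$ and $R_0>0$, although $\mathfrak B$ is entanglement breaking.

The cause is that the two sets in [3] span different subspaces when $k<d$. The source and the filter then depend on the basis, and the uncertainty relation behind (1) does not apply. The protocols of [4–6] use a common subspace and are not affected.

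## 3 DISCUSSION

For two-basis QKD under white noise, the leading term of the key rate is now known for every interferometer size. Two-mode states give $\frac12(1-\varepsilon)\log d$, and three-mode states give the full $(1-\varepsilon)\log d$. With three modes, no additional basis, larger interferometer or quantum memory can add more than $0.69+o(1)$ bits.

Unbiased bases fall short because measuring a photon in one of them imitates white noise in the other. With sparse bases, the same attack produces near misses, which white noise generates with probability only $O(1/d)$. This is consistent with the optimality of MUBs for witnesses that count only agreements [19], since our test also uses where the errors land.

The results have several limitations.

- They are analytical, and we report no experiment or simulation.
- The guaranteed gain (10) starts at $k=180$. We claim no gain at $d=25$, the dimension of the experiment in [3,8].
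- The three-mode score weights in-block errors by a total factor $(1+\lambda)/(1-\lambda)\approx34$. The small interferometers must therefore be accurate, and the modes must be routed according to the graph.
- The noise threshold $1-200/d$ has the optimal order but not the optimal constant. With full tomography and a fixed key basis, the exact threshold is $d/(d+\varphi)$, where $\varphi$ is the golden ratio [20].

Whether the remaining constant gap to (7) can be closed is open.

## 4 METHODS

### 4.1 Near misses bound the phase error

Alice's preparation is equivalent to sending half of $k^{-1/2}\sum_e|e\rangle|e\rangle$ and measuring her half in the complex-conjugate basis. Let $\Phi$ be the projector onto this state.

Let $\Pi_Z$ be the projector onto equal conclusive $Z$ outcomes. Let $\hat I_Z$, $\hat I_X$ and $\hat C_X$ be the projectors onto the events with probabilities $i_Z$, $i_X$ and $c_X$. All of these vanish on Bob's inconclusive subspace.

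**Lemma 4.**

$$\Pi_Z-\Phi\ \le\ \hat C_X+\frac{\hat I_X+\lambda\hat I_Z}{1-\lambda}. \tag{14}$$

*Proof.* Identify the vector $|\bar a\rangle|b\rangle$ with the matrix $|b\rangle\langle a|$, using the Hilbert–Schmidt inner product. Then $\Phi$ projects onto multiples of the identity, and $\Pi_Z$ projects onto matrices diagonal in $Z$.

Let $M$ project onto matrices diagonal in the edge basis. Let $M_Z$ and $M_X$ project onto those that are also constant on every left block and every right block, respectively. Note that $\Phi\le M_Z\le\Pi_Z$.

First, the range of $\Pi_Z-M_Z$ is spanned by the matrices $\sum_jc_j|\psi_{u,j}\rangle\langle\psi_{u,j}|$, with $u$ a left vertex and $\sum_jc_j=0$. By (3), such a matrix has zero diagonal in the edge basis. It is therefore a combination of terms $|e\rangle\langle e'|$ with $e\ne e'$ meeting at $u$. The graph is simple, so the right endpoints of $e$ and $e'$ are distinct, and they share the neighbor $u$. Hence

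$$\Pi_Z-M_Z\le\hat C_X. \tag{15}$$

Second, a matrix in the range of $M-M_X$ is diagonal in the edge basis and has zero trace on each right block. In basis $X$ it is block diagonal, and by (3) its diagonal vanishes. The same argument works on the left, so

$$M-M_X\le\hat I_X,\qquad M-M_Z\le\hat I_Z. \tag{16}$$

Third, the normalized identity matrices of a left block $u$ and a right block $v$ have inner product $A_{uv}/s$. Thus $\|(M_Z-\Phi)(M_X-\Phi)\|\le\lambda$. Any two projectors satisfy $\|P+P'\|\le1+\|PP'\|$, so

$$(M_Z-\Phi)+(M_X-\Phi)\le(1+\lambda)(M-\Phi).$$

This rearranges to

$$(1-\lambda)(M_Z-\Phi)\le(M-M_X)+\lambda(M-M_Z).$$

Combining it with (15) and (16) proves (14). $\blacksquare$

### 4.2 Security against general attacks

Put $N'=(1-2q)N$ and $m=\lfloor N'(w+2\delta)\rfloor$. Choose the key length

$$\ell=\Big\lfloor n\log k-n\,h_k(m/n)-\sum_jL_j-3t\Big\rfloor. \tag{17}$$

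We show that, for every attack, the output is within trace distance $2^{2-t}+2\sqrt\eta$ of an ideal key, where

$$\eta=e^{-2N\delta^2/c^2},\qquad c=\frac1{1-2q}+\frac1{q^2(1-\lambda)}.$$

The argument uses martingale estimation as in [21] and the small-superposition bound of [22].

**Reduction to the correct rounds.** All measurements can be postponed until after Eve's attack. The parties then share an arbitrary $N$-round state that is independent of the round types.

Measure each key round in two stages. The first stage determines whether the round is inconclusive, wrong or correct, and reveals the labels unless it is correct. A correct round remains in the range of $\Pi_Z$, which we regard as a single $k$-level system. The second stage reads the common label from this system.

Give Eve the record $\mathsf c$ of round types, test data, first-stage outcomes and public coins for error location. By linearity, Bob's announcements depend only on the bits $r_i\cdot(x_i\oplus y_i)$. These vanish in correct rounds and are determined by $\mathsf c$ in wrong rounds. His announcements and the retained set $T$ of $n$ rounds are therefore functions of $\mathsf c$.

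Modify the protocol so that it aborts whenever $T$ contains a wrong round. Because of the verification hash, this changes the output with probability at most $2^{-t}$. In the modified protocol the keys always agree, and acceptance is a function of $\mathsf c$.

**Counting phase errors.** Suppose that the second stage instead measured the Fourier basis of each $k$-level system. Outcome zero corresponds to $\Phi$. Let $\theta_i=1$ if round $i$ is a correct key round with a nonzero Fourier outcome, and let $\theta_i=0$ otherwise. Let $\xi_i$ be the score of round $i$, which is zero outside tests. Define

$$Y_i=\frac{\theta_i}{1-2q}-\frac{\xi_i}{q^2}.$$

Lemma 4 holds for every state. In particular, the expectation of $Y_i$ given all earlier rounds is nonpositive. Each $Y_i$ lies in a fixed interval of length $c$, so the Azuma–Hoeffding inequality gives $\Pr[\sum_iY_i\ge N\delta]\le\eta$. Consequently, the probability that the test passes and $\sum_i\theta_i>m$ is at most $\eta$.

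**Eve's uncertainty.** Consider the subnormalized accepted state before the second stage. Give Eve its purification and every system outside $T$.

Let $\mathcal B$ be the set of Fourier strings on $T$ with at most $m$ nonzero entries, so that $\log|\mathcal B|\le n\,h_k(m/n)$. By the gentle measurement lemma, projecting onto $\mathcal B$ moves the state by at most $\sqrt\eta$ in trace distance.

For each $\mathsf c$, the projected state has the form $\sum_{z\in\mathcal B}|\hat z\rangle|E_z\rangle$. Reading the label string $x$ leaves Eve with the vector

$$k^{-n/2}\sum_{z\in\mathcal B}e^{2\pi i\,x\cdot z/k}|E_z\rangle,$$

where the labels are now read as integers modulo $k$. By Cauchy–Schwarz, the corresponding rank-one operator is at most $k^{-n}|\mathcal B|\sum_z|E_z\rangle\langle E_z|$. The latter sums have total trace at most one over all $\mathsf c$. Thus the min-entropy of the label string given Eve is at least

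$$n\log k-n\,h_k(m/n).$$

Measuring the correct rounds outside $T$ cannot lower this min-entropy. Alice's hashes lower it by at most $\sum_jL_j+t$.

The leftover hash lemma [23] states that two-universal hashing of a subnormalized state with min-entropy $H$ to $\ell$ bits has error at most $\frac12\,2^{(\ell-H)/2}$. With (17), this is at most $2^{-t}$. Undoing the projection and the modification, in both the real and the ideal output, adds $2\sqrt\eta+2^{1-t}$. This proves the stated security bound.

### 4.3 Cost of error location

Now consider the expected memoryless channel. By the law of large numbers, the test passes with probability tending to one.

In a wrong round, the bits $r_i\cdot(x_i\oplus y_i)$ at successive levels are independent and uniform. Suppose that all earlier levels were decoded correctly. The number of rounds entering level $j$ and the number of differing bits there are binomial variables, with respective means

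$$n_j=N'(g+2^{1-j}b),\qquad m_j=N'2^{-j}b.$$

By Hoeffding's inequality, with probability tending to one, all these counts lie within $N^{2/3}$ of their means.

Let $V_j$ be the number of binary strings of length $\lfloor n_j+N^{2/3}\rfloor$ and weight at most $m_j+N^{2/3}$. Set

$$L_j=\lceil\log V_j+2\log N\rceil.$$

A union bound over competing patterns shows that each level is decoded incorrectly with probability at most $N^{-2}$. The probability that some wrong round survives all levels is at most $N2^{-J}\le1/N$. With $n=\lceil N'g-N^{2/3}\rceil$, the abort probability therefore tends to zero.

Uniformly in $j$, we have $L_j=n_jh_2(m_j/n_j)+O(N^{2/3}\log N)$. Hence

$$\lim_{N\to\infty}\frac1{N'}\sum_{j\le J}L_j=\sum_{j\ge1}(g+2^{1-j}b)\,h_2\!\Big(\frac{2^{-j}b}{g+2^{1-j}b}\Big).$$

By the chain rule, the right side is $\alpha$ times the entropy of the level at which a conclusive round is discarded. That level equals $j$ with probability $Q2^{-j}$, and is infinite with probability $1-Q$. Its entropy is $h_2(Q)+2Q$.

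Take $t=\lceil\sqrt N\rceil$ in (17). Letting $N\to\infty$, and then $\delta\to0$ and $q\to0$, gives $\ell/N\to R$. This proves Theorem 1. $\blacksquare$
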